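\documentclass[twoside]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{latexsym}
\usepackage{hyperref}

\newcommand{\mb}{\mathbb}
\newcommand{\mr}{\mathrm}
\newcommand{\ma}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ts}{\textstyle}
\newcommand{\hot}{\widehat{\otimes}}
\newcommand{\Cf}{\mathcal C_{\mathrm{fg}}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\begin{center}
\huge The Chern character for Fr\'echet\\
algebras of smooth finite type\\[5mm]
\large Claude. Autonomous unpublished manuscript
\\[1cm]
\end{center}

\noindent\begin{minipage}{12cm}
\textbf{Abstract.}
We study Fr\'echet algebras that are finitely generated modules over the
smooth functions on a compact manifold or orbifold. If the irreducible
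representations of such an algebra are locally definable in some o-minimal
structure, then its $K$-theory is finitely generated and the complexified
Chern character to periodic cyclic homology is bijective. This extends a
theorem of Solleveld from finite groups to compact Lie groups, and to all
analytic families of finite dimensional algebras.
Without definability the Chern character can have a kernel of positive rank,
or a cokernel of infinite dimension, even for commutative algebras that are
free of rank two. For all commutative algebras in this class we compute the
periodic cyclic homology and give a necessary and sufficient condition.
\end{minipage}
\\[1cm]

\noindent
For a compact manifold $X$, Chern--Weil theory identifies
$K^*(X) \otimes \mb C$ with the De Rham cohomology of $X$. Both groups can be
recovered from the algebra $A = C^\infty(X)$: the first through its
topological $K$-theory, and the second, by Connes \cite{Con}, as its periodic
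cyclic homology. In these terms the classical theorem says that
\begin{equation}\label{eq:ch}
ch \otimes \mr{id} : K_*(A) \otimes \mb C \to HP_*(A)
\end{equation}
is bijective. The map \eqref{eq:ch} exists for every Fr\'echet algebra
\cite{Cun2}, and one would like to know how far this theorem reaches.

Solleveld \cite[Theorem 6]{Sol1} proved it for $C^\infty(X;M_N(\mb C))^G$,
where $G$ is a finite group and $X$ a compact $G$-manifold. (The noncompact
case needs a correction, see the appendix of \cite{Sol1}.) In
\cite[Theorem 1.6]{Sol2} he allowed corners and vanishing conditions along
submanifolds. Mathai and Stevenson \cite{MS} treated smooth continuous trace
algebras. On the singular side, Brasselet and Pflaum \cite{BP} computed the
periodic cyclic homology of the Whitney functions on a subanalytic set, by
means of a Poincar\'e lemma that was reproved in \cite{Che,Pre}. Meyer
\cite{Mey} expressed it, for any closed set, as the cohomology of the complex
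of Whitney forms.

In \cite{Sol1} Solleveld suggested going on to all Fr\'echet algebras that
are finitely generated modules over $C^\infty(Y)$, with $Y$ an orbifold, and
he named the lack of a suitable Poincar\'e lemma as the obstacle. We take up
this problem. Theorem \ref{thm:main} shows that \eqref{eq:ch} is bijective
under a tameness condition that involves only the irreducible representations
of $A$. Theorem \ref{thm:comm} gives an exact criterion for commutative $A$.
Theorem \ref{thm:counter} shows that in general both injectivity and
surjectivity fail, and that tameness of the spectrum as a topological space
is not enough.

We start with our tools. Fr\'echet algebras are complex, and their topology
is given by seminorms that are submultiplicative (up to a constant, which can
be scaled away). Homomorphisms are continuous and $\hot$ is the completed
projective tensor product. We use the $K$-theory of Phillips \cite{Phi}. The
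space $HP_*(A)$ is the homology of $\widehat\Omega A = \prod_n \Omega^n A$
with respect to $\partial = b + B$, where $\Omega^0 A = A$ and
$\Omega^n A = A^+ \hot A^{\hot n}$. We call a homomorphism an
\emph{equivalence} if it induces isomorphisms on both $K_*$ and $HP_*$.
The following facts are known.
\begin{enumerate}
\item Both functors are invariant under diffeotopies,
$A \to M_k(A)$ is an equivalence, and $ch$ is natural \cite{Con,Phi,Cun2}.
\item Every extension of Fr\'echet algebras yields an exact hexagon in $K_*$
\cite{Phi}. It yields one in $HP_*$ if it is admissible, that is, has a
continuous linear section \cite{Cun1}, and also if the algebras are nuclear
\cite{Mey}. For admissible extensions $ch$ commutes with the connecting maps,
up to nonzero constants \cite{Cun2,Nis}.
\item For a sequence of surjections $A_{l+1} \to A_l$ with limit $A$, and
$h = K$ or $h = HP$, there is an exact sequence
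\[0 \to {\ts\varprojlim^1} h_{*+1}(A_l) \to h_*(A) \to \varprojlim h_*(A_l) \to 0 .
\]
For $K_*$ see \cite{Phi}. For $HP_*$ it suffices that the maps have dense
range, since then $\widehat\Omega A = \varprojlim \widehat\Omega A_l$, and
$\varprojlim^1 \widehat\Omega A_l = 0$ by the Mittag-Leffler theorem.
\item Let $A \subset B$ be a continuous dense inclusion. If $A^+$ and $B^+$
have open groups of units and $A^+$ is closed under inversion in $B^+$, then
$K_*(A) \cong K_*(B)$ \cite[Th\'eor\`eme A.2.1]{Bos}, \cite{Phi}.
\end{enumerate}

\begin{defn}
As in \cite{Sol1}, $\ma C$ is the class of algebras for which \eqref{eq:ch}
is bijective. The class $\Cf$ consists of the Fr\'echet algebras in $\ma C$
whose $K$-theory is finitely generated.
\end{defn}

Part b) of the next lemma is the device with which Cuntz \cite{Cun2} compared
the Schatten ideals. We include its short proof.

\begin{lem}\label{lem:tools}
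\textup{a)} For an extension $0 \to I \to E \to D \to 0$ that is admissible
or consists of nuclear Fr\'echet algebras, $ch$ is compatible with the exact
hexagons. If two of $I,E,D$ lie in $\Cf$, then all three do.\\
\textup{b)} Let $J \subset I$ be a continuous inclusion of Fr\'echet
algebras, such that the product of $I$ is a continuous map
$I \times I \to J$. Then $HP_*(J) \cong HP_*(I)$.
\end{lem}
\emph{Proof.}
Let $CD$ be the contractible algebra of smooth functions $[0,1] \to D$ that
vanish at $0$, and $SD$ the ideal of those that also vanish at $1$.

a) In the nuclear case, let $E'$ be the fibre product of $E$ and $CD$ over
$D$. Since $E'/I = CD$, the map $I \to E'$ is an equivalence. So the hexagons
can be obtained from the admissible extensions $SD \to E' \to E$ and
$SD \to CD \to D$. Now use fact 2 and the five lemma.

b) The subspace $R = SJ \oplus tI$ of $CI$ is a Fr\'echet algebra, because
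$(ta)(tb) = (t^2-t)ab + t\,ab$. The inclusions $CJ \subset R \subset CI$ give
morphisms between the admissible extensions $SJ \to CJ \to J$,
$SJ \to R \to I$ and $SI \to CI \to I$. Of their connecting maps
$\partial_J, \partial_R, \partial_I$, the first and the last are bijective.
By naturality $\partial_J^{-1} \partial_R$ is inverse to
$HP_*(J) \to HP_*(I). \qquad \Box$
\\[2mm]

For two ideals $I_1, I_2$ of an algebra we put
$E = \{(a,b) : b \in I_2,\ a - b \in I_1\}$, topologized as $I_1 \oplus I_2$.
Our Mayer--Vietoris sequences will come from the extensions
\begin{equation}\label{eq:MV}
0 \to I_1 \to E \to I_2 \to 0 , \qquad
0 \to I_1 \cap I_2 \to E \to I_1 + I_2 \to 0 ,
\end{equation}
the first of which is split by a homomorphism.

Now we introduce the algebras. A \emph{cube} is a product
$Q \subset \mb R^n$ of compact intervals. An \emph{algebra over} $Q$ is a
unital Fr\'echet algebra $A$ with a unital homomorphism from $C^\infty(Q)$ to
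its centre. It has \emph{smooth finite type} if it is spanned over
$C^\infty(Q)$ by finitely many elements $a_1 = 1, a_2, \ldots, a_r$. Then $A$
is a topological quotient of $C^\infty(Q)^r$, hence nuclear, and we write
$\|\cdot\|_m$ for the quotient of the $C^m$-norm. Restricting to cubes loses
nothing: for a compact manifold or orbifold $Y$, Schwarz's theorem \cite{Sch}
and a partition of unity show that $C^\infty(Y)$ has smooth finite type.

The fibre $A_x = A / \mf m_x A$ at $x \in Q$ has dimension at most $r$. Its
irreducible representations are continuous on $A$, and we record them in the
sets
\[\mr{Irr}_k(A) = \big\{ (x, \tau(a_1), \ldots, \tau(a_r)) : x \in Q ,\
\tau : A_x \twoheadrightarrow M_k(\mb C) \big\} \subset Q \times M_k(\mb C)^r .
\]
These are empty for $k^2 > r$.

Recall \cite{vdD} that an o-minimal structure is a collection of subsets of
the spaces $\mb R^n$, called definable. It contains the semialgebraic sets,
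it is closed under Boolean operations, products and projections, and its
members in $\mb R$ are finite unions of points and intervals. One example
consists of the globally subanalytic sets. A larger one,
$\mb R_{\mr{an,exp}}$, also contains the graphs of flat functions like
$e^{-1/x^2}$.

\begin{defn}\label{def:definable}
An algebra $A$ of smooth finite type is \textup{definable} if, for some
choice of $a_1, \ldots, a_r$, all the sets $\mr{Irr}_k(A)$ belong to one
o-minimal structure.

Let $A$ be a nuclear algebra over $Q$. For compact $Z \subset Q$, let $A_Z$
be the ideal of elements annihilated by all functions with support in
$Q \setminus Z$. We call $A$ \textup{locally definable} if $Q$ is covered by
open sets $W$ with the following property. There is a surjective homomorphism
from $A$ to a definable algebra $A'$ over some cube $Q'$, which is injective
on $A_Z$ for all compact $Z \subset W$ and maps $C^\infty(Q) \cdot 1$ into
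$C^\infty(Q') \cdot 1$.
\end{defn}

The coordinates, the generators and the o-minimal structure may thus vary
with $W$. The module $A$ need not be projective or finitely presented, and
nothing is assumed about its nilpotent elements.

\begin{thm}\label{thm:main}
Let $A$ be a locally definable Fr\'echet algebra. Then $K_*(A)$ is finitely
generated and $ch \otimes \mr{id} : K_*(A) \otimes \mb C \to HP_*(A)$ is an
isomorphism.
\end{thm}

The proof filters $A$ along a stratification of its spectrum, as Kazhdan,
Nistor and Schneider \cite{KNS} and Baum and Nistor \cite{BN} did for
algebraic finite type algebras. In the smooth setting each stratum comes with
a rate of decay, and the building blocks are the following algebras.

A \emph{weight} is a Lipschitz function $\rho \geq 0$ on
$\mb I^d = [0,1]^d$. We put
\[\ma S_\rho = \{ f \in C^\infty(\mb I^d) :
|\partial^\alpha f| \leq C_{\alpha,l}\, \rho^l \text{ for all } \alpha
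\text{ and all } l \geq 0 \} .
\]
This is a Fr\'echet algebra, with as seminorm $p_m(f)$ the best constant that
works for all $|\alpha|, l \leq m$. It does not change if $\rho$ is replaced
by a weight $\rho'$ with $\rho^c \leq C \rho'$ and $\rho'^c \leq C \rho$, for
some $c, C > 0$.

If $\rho$ is 1-Lipschitz, then $\{\rho > 0\}$ carries a \emph{Whitney
partition of unity} $(\psi_\nu)$ \cite[\S 1.4]{Hor}. This means that
$\psi_\nu$ is supported in a ball with centre $y_\nu$ and radius
$\rho(y_\nu)/4$, that these balls have bounded overlap, and that
$|\partial^\alpha \psi_\nu| \leq C_\alpha \rho(y_\nu)^{-|\alpha|}$.

The next result plays the role of the Poincar\'e lemma.

\begin{lem}\label{lem:weights}
If $\rho$ is definable in an o-minimal structure, then $\ma S_\rho \in \Cf$.
\end{lem}
\emph{Proof.}
All weights in this proof are definable, and we call $\rho$ good if
$\ma S_\rho \in \Cf$. For $d = 0$ the algebra is $\mb C$ or $0$. Assume that
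all weights on $\mb I^{d-1}$ are good. After a permutation of the coordinates
we write points of $\mb I^d$ as $(x,t)$, with $t \in [0,1]$.

(i) \emph{If three of $\rho_1, \rho_2, \min(\rho_1,\rho_2),
\max(\rho_1,\rho_2)$ are good, so is the fourth.}
We may scale both weights so that they are 1-Lipschitz. Take a Whitney
partition for $\rho = \max(\rho_1,\rho_2)$, and let $\chi$ be the sum of the
$\psi_\nu$ with $\rho_1(y_\nu) \geq \rho_2(y_\nu)$. Then
$\rho_1 \geq \rho/2$ where $\chi \neq 0$, and $\rho_2 \geq \rho/2$ where
$\chi \neq 1$. Hence $f = \chi f + (1-\chi) f$ decomposes $\ma S_\rho$
continuously as $\ma S_{\rho_1} + \ma S_{\rho_2}$. As
$\ma S_{\rho_1} \cap \ma S_{\rho_2} = \ma S_{\min(\rho_1,\rho_2)}$, we can
apply Lemma \ref{lem:tools} to the admissible extensions \eqref{eq:MV}.

(ii) \emph{A weight that is monotone in $t$ is good.}
Say it is nondecreasing. Then $f(x,t) \mapsto f(x,st)$ is a diffeotopy of
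$\ma S_\rho$, which shows that $\ma S_\rho$ is diffeotopy-equivalent to
$\ma S_{\rho(\cdot,0)}$.

(iii) Call $\rho$ \emph{unimodal} if
$\rho(x,t) \geq \min(\rho(x,t'), \rho(x,t''))$ whenever
$t' \leq t \leq t''$. Then $\rho$ is the minimum of the monotone weights
$\max_{s \leq t} \rho(x,s)$ and $\max_{s \geq t} \rho(x,s)$, whose maximum is
independent of $t$. So $\rho$ is good by (i) and (ii). A minimum of unimodal
weights is unimodal. By (i) and induction, \emph{every finite maximum of
weights that are unimodal in the same variable is good.}

(iv) Let $\gamma : \mb I^{d-1} \to [0,1]$ be definable and Lipschitz, and put
$g(x,t) = |t - \gamma(x)|$. \emph{A weight $\rho$ is good if and only if
$\rho' = \min(\rho,g)$ is good.} We may assume that $\rho$ is 1-Lipschitz.
The weight $\sigma = \max(0, \rho(x,\gamma(x)) - g)$ is unimodal and
$\sigma \leq \rho \leq \sigma + 2g$. Therefore
\[\max(\sigma,\rho') \leq \rho \leq 3 \max(\sigma,\rho') .
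\]
Furthermore $\min(\sigma,\rho') = \min(\sigma,g)$ is the maximum of two
unimodal weights, one on each side of the graph of $\gamma$. The claim
follows from (i) and (iii).

Now let $\rho$ be arbitrary. By cell decomposition there is a dense open
definable subset of $(0,1)^d$, on each component of which $\rho$ is $C^1$ and
all its first order partial derivatives have constant sign. By a theorem of
Paw{\l}ucki \cite{Paw}, this set is, up to a nowhere dense set, a disjoint
union of finitely many open Lipschitz cells $V_i$. This means that, after a
permutation of the coordinates depending on $i$,
\[V_i = \{ (x,t) : x \in \Delta ,\ \alpha(x) < t < \beta(x) \} ,
\]
where $\alpha < \beta$ are definable Lipschitz functions on an open Lipschitz
cell $\Delta \subset \mb R^{d-1}$. Extend $\alpha$ and $\beta$ to definable
Lipschitz functions $\mb I^{d-1} \to [0,1]$ and put
\[h_i(x,t) = \max \big( 0, \min ( t - \alpha(x),\ \beta(x) - t,\
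\dist(x, \mb R^{d-1} \setminus \Delta) ) \big) ,
\]
omitting the last term if $d = 1$. Each $\min(\rho,h_i)$ is unimodal, because
$\rho$ is monotone in $t$ on $V_i$. The $V_i = \{h_i > 0\}$ are disjoint, so
by (i) $\min(\rho,h)$ is good, where $h = \max_i h_i$.

By induction on the dimension of the cells, the set
$\mb I^d \setminus \bigcup_i V_i = \bigcup_i \partial V_i$ lies in finitely
many graphs as in (iv), in various coordinate directions. Let $g$ be the
minimum of the associated functions. It is Lipschitz and vanishes on
$\bigcup_i \partial V_i$, so $g \leq C h$. Thus $\min(\rho,h,g)$ and
$\min(\rho,g)$ define the same algebra. Repeated use of (iv) shows first that
these weights are good, and then that $\rho$ is good. $\qquad \Box$
\\[2mm]

Next we dispose of nilpotent elements. Let $\mr{Rad}\, A$ be the common
kernel of the irreducible representations of all the fibres $A_x$.

\begin{lem}\label{lem:rad}
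The functors $K_*$ and $HP_*$ vanish on nilpotent nuclear Fr\'echet algebras,
and on every closed ideal $N \subset \mr{Rad}\, A$ of an algebra $A$ of
smooth finite type.
\end{lem}
\emph{Proof.}
An algebra with zero product is contracted by $a \mapsto sa$. The first claim
follows by excision along the closures of the powers of the algebra.

Write $A = C^\infty(Q)^r / M$. The $r$-th power of the radical of $A_x$ is
zero, so $N^{r(m+1)} \subset \mf m_x^{m+1} A$ for all $x \in Q$. Hence a
representative $f$ of an element of $N^{r(m+1)}$ has, at every point, the
$m$-jet of some element of $M$. By Whitney's spectral theorem
\cite[Chapter II]{Mal} such an $f$ lies in the $C^m$-closure of $M$. So
$N^{r(m+1)}$ is contained in the closed ideal
$N_m = \{ a \in N : \|a\|_m = 0 \}$. By completeness
$N = \varprojlim N / N_m$, and fact 3 applies. $\qquad \Box$
\\[2mm]

We will compare $A$ with algebras given by polynomial data. Let
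$Q \subset \mb R^n$ be a cube, $P$ the ring of complex polynomials on
$\mb R^n$, and $T$ a unital $P$-algebra spanned over $P$ by
$t_1 = 1, \ldots, t_r$. As $P$ is Noetherian, the fibre of $T$ at $z \in Q$
is $T_z = \mb C^r / \mr{im}\, \Lambda(z)$ for a polynomial matrix $\Lambda$.
We write $[v]_z = \sum_i v_i t_i \in T_z$, so that $[e_1]_z = 1$. A choice of
structure constants gives $r \times r$ matrices $L_v(z)$, linear in $v$ and
polynomial in $z$, with
\begin{equation}\label{eq:L}
[L_v(z) v']_z = [v]_z [v']_z .
\end{equation}
Let $\ma T$ be the algebra of all sections $z \mapsto [f(z)]_z$ with
$f \in C^\infty(Q)^r$, in the quotient topology. It has smooth finite type
and its fibres are the $T_z$. Its group of units is open, since $1 - [f]$ has
the inverse $[(1 - L_f)^{-1} e_1]$ when $f$ is uniformly small.

Any family $\mf a$ of ideals $\mf a_z \subset T_z \ (z \in Q)$, without any
continuity requirement, determines a closed ideal
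\[N(\mf a) = \{ a \in \ma T : a(z) \in \mf a_z \text{ for all } z \in Q \} .
\]
Let $\tilde{\mf a}_z \subset \mb C^r$ be the preimage of $\mf a_z$. We call
$\mf a$ definable if $\{ (z,v) : v \in \tilde{\mf a}_z \}$ is.

The structure constants of a definable algebra need not be definable. We get
around this by turning them into coordinates.

\begin{lem}\label{lem:univ}
For every algebra $A$ of smooth finite type there are $Q$, $T$, $\mf a$ as
above and an equivalence $A \to \ma T / N(\mf a)$. If $A$ is definable we can
take $\mf a$ definable, and if $A$ is commutative we can take $T$
commutative.
\end{lem}
\emph{Proof.}
Let $A$ be an algebra over $Q_1$, and write
$a_i a_j = \sum_l \gamma_{ij}^l a_l$ with
$\gamma : Q_1 \to \mb C^{r^3}$ smooth. Take a cube
$Q_2 \subset \mb C^{r^3}$ containing $\gamma(Q_1)$, with complex coordinates
$\theta_{ij}^l$, and put $Q = Q_1 \times Q_2$. The algebra
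$A \hot C^\infty(Q_2)$ is spanned over $C^\infty(Q)$ by the $a_i$. Let $A'$
be its quotient by the closed ideal generated by the elements
\[g_{ij} = {\ts \sum_l} \theta_{ij}^l a_l - a_i a_j .
\]
For $s \in [0,1]$, define an endomorphism of $A \hot C^\infty(Q_2)$ by
\begin{equation}\label{eq:phi}
\phi_s (a \otimes h) =
h \big( \gamma(x) + s (\theta - \gamma(x)) \big) \cdot (a \otimes 1) .
\end{equation}
Since $\phi_s(g_{ij}) = s g_{ij}$, this diffeotopy descends to $A'$. Moreover
$\phi_1 = \mr{id}$, while $\phi_0$ gives a left inverse $A' \to A$ of
$A \to A'$. So $A \to A'$ is an equivalence. By Lemma \ref{lem:rad}, so is
$A' \to A' / \mr{Rad}\, A'$.

Let $T$ be the unital $P$-algebra with generators $t_i$ and relations
$t_1 = 1$ and $t_i t_j = \sum_l \theta_{ij}^l t_l$. If $A$ is commutative we
add $t_i t_j = t_j t_i$. Every $A'_z$ is a quotient of $T_z$. Let
$\mf a_z \subset T_z$ be the common kernel of the irreducible representations
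of $A'_z$. Then $A' / \mr{Rad}\, A'$ and $\ma T / N(\mf a)$ are the same
quotient of $C^\infty(Q)^r$, with the same product. Finally,
$v \in \tilde{\mf a}_{(x,\theta)}$ if and only if $\sum_i v_i \tau_i = 0$ for
all $(x,\tau_1,\ldots,\tau_r) \in \bigcup_k \mr{Irr}_k(A)$ that satisfy
$\tau_i \tau_j = \sum_l \theta_{ij}^l \tau_l$. This condition is definable
if $A$ is. $\qquad \Box$
\\[2mm]

Recall that Nash means smooth and semialgebraic. A \emph{stratum} for $T$ is
a Nash submanifold $S$ of $\mb R^n$, contained in $Q$, with a Nash
diffeomorphism $\zeta : (0,1)^d \to S$ and homomorphisms
$\pi_{i,y} : T_{\zeta(y)} \to M_{k_i}(\mb C)$ that are Nash in $y$. We
require that the kernel of $\bigoplus_i \pi_{i,y}$ is the radical of
$T_{\zeta(y)}$, and that the induced map
$\mb C^r \to \bigoplus_i M_{k_i}(\mb C)$ has a linear right inverse which is
Nash in $y$. We put $\partial S = \overline S \setminus S$.

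At a single point such homomorphisms and right inverses exist by Wedderburn's
theorem. There are finitely many possibilities for the $k_i$, and the
conditions are semialgebraic. So the data can be chosen semialgebraically
\cite[Chapter 6]{vdD}, and then they are Nash on the pieces of a finite
semialgebraic partition. By \cite[Proposition 9.1.8]{BCR} we can refine it to
a partition
\begin{equation}\label{eq:strat}
Q = S_1 \sqcup \cdots \sqcup S_p \quad \text{into strata, with} \quad
\partial S_j \subset S_1 \cup \cdots \cup S_{j-1} .
\end{equation}

We need two properties of strata. Put
$\delta(y) = \dist(y, \partial \mb I^d)$, with $\delta = 1$ if $d = 0$.
Firstly, by the {\L}ojasiewicz inequality every derivative of a Nash function
on $(0,1)^d$ is $O(\delta^{-c})$ for some $c$. Secondly, a smooth function on
$\mb I^d$ that is flat on the boundary gives a Schwartz function on $S$, and
these extend to smooth functions on $\mb R^n$
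\cite[Theorems 4.6.1 and 5.4.1]{AG}. With the right inverse above, this gives
\begin{equation}\label{eq:ext}
\big( {\ts \bigoplus_i} \pi_i \big) (\ma T) \supset
{\ts \bigoplus_i} M_{k_i}(\ma S_\delta) .
\end{equation}
By the closed graph theorem this inclusion is continuous, for the quotient
topology on the left hand side.

\begin{prop}\label{prop:key}
Let $S$ be a stratum and $\pi$ one of its families of representations, of
dimension $k$. Let $\mf a$ be a family of ideals with $\mf a_z = 0$ for all
$z \in \partial S$, and give $B = \pi(N(\mf a))$ the quotient topology. There
is a weight $\rho$ on $\mb I^d$ such that $M_k(\ma S_\rho) \subset B$ and
this inclusion is an equivalence. If $\mf a$ is definable, then so is $\rho$.
\end{prop}
\emph{Proof.}
The letters $C, c$ denote large constants, independent of $y$, which may grow
from line to line. On $M_k(\mb C)$ we use the operator norm $\|\cdot\|$ and
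the norms
\[|\xi|_y = \min \{ |v| : v \in \mb C^r ,\ \pi_y [v] = \xi \} .
\]
By \eqref{eq:L} $|\xi \xi'|_y \leq C |\xi|_y |\xi'|_y$. Each of the two norms
is at most $C \delta(y)^{-c}$ times the other.

\emph{Step 1: the rate of decay.} Put
\begin{align*}
D_y & = \{ v \in \mb C^r : |v| \leq 1 ,\
\dist(v, \tilde{\mf a}_w) \leq |w - \zeta(y)| \text{ for all } w \in Q \} ,\\
\rho_0(y) & = \max \{ |\pi_y [v]|_y : v \in D_y \} \in [0,1] .
\end{align*}
If $f \in C^\infty(Q)^r$ represents an element of $N(\mf a)$, then
$f(\zeta(y)) \in C \|f\|_{C^1} D_y$ by the mean value theorem. Hence
\begin{equation}\label{eq:upper}
|\pi_y(a)|_y \leq C \rho_0(y) \|a\|_1 \qquad \text{for all } a \in N(\mf a) .
\end{equation}
We claim that
\begin{equation}\label{eq:Loj}
\rho_0^c \leq C \delta .
\end{equation}
As $\rho_0$ increases with $\mf a$, we may assume for this that
$\mf a_w = T_w$ for $w \notin \partial S$. Then $\rho_0$ is semialgebraic,
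and it suffices to show that it tends to $0$ at $\partial \mb I^d$. Let
$\delta(y_j) \to 0$ and $v_j \in D_{y_j}$. After passing to a subsequence,
$\zeta(y_j) \to z \in \partial S$ and $v_j \to v$. Then $v$ lies in
$\tilde{\mf a}_z = \mr{im}\, \Lambda(z)$, say $v = \Lambda(z) v'$, and indeed
\[|\pi_{y_j} [v_j]|_{y_j} \leq |v_j - \Lambda(\zeta(y_j)) v'| \to 0 .
\]

\emph{Step 2: local units.} Suppose that $\eta = \rho_0(y) > 0$. We construct
$\epsilon_y \in N(\mf a)$ with
\begin{equation}\label{eq:unit}
\|\epsilon_y\|_m \leq C_m \eta^{-c_m} \text{ for all } m , \qquad
\pi_{y'}(\epsilon_y) = 1 \text{ for } |y' - y| \leq \eta^c / C .
\end{equation}
Put $z = \zeta(y)$ and take $v \in D_y$ such that $\xi = \pi_y[v]$ has
$|\xi|_y = \eta$. By \eqref{eq:Loj}, some entry of $\xi$ satisfies
$|\xi_{pq}| \geq \eta^c / C$. In terms of matrix units
$1 = \sum_i \xi_{pq}^{-1} E_{ip} \xi E_{qi}$. Lift $\xi_{pq}^{-1} E_{ip}$ and
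$E_{qi}$ to vectors $b_i, b'_i \in \mb C^r$ of length at most $C \eta^{-c}$,
and define
\[u(w) = {\ts \sum_i} L_{b_i}(w) L_v(w) b'_i , \qquad L(w) = L_{u(w)}(w) .
\]
These are polynomials in $w$ of bounded degree, with coefficients at most
$C \eta^{-c}$, and $\pi_y [u(z)] = 1$. Since $\mf a_w$ is an ideal,
$\dist(u(w), \tilde{\mf a}_w) \leq C \eta^{-c} |w - z|$. By \eqref{eq:L}, a
bound of the same form holds for the spectral radius of $[u(w)]_w$ in
$T_w / \mf a_w$.

Choose $s \in [1/2, 3/4]$ such that the circle $|\lambda| = s$ has distance
at least $1/(10r)$ from the eigenvalues of $L(z)$. By Cramer's rule
$\|(\lambda - L(z))^{-1}\| \leq C \eta^{-c}$ on this circle. So for
$|w - z| \leq \eta^c / C$ we can define
\[f(w) = e_1 - \frac{1}{2 \pi i} \oint_{|\lambda| = s}
(\lambda - L(w))^{-1} e_1 \, d\lambda ,
\]
and its derivatives of order $m$ are at most $C_m \eta^{-c_m}$. By
\eqref{eq:L}, $[f(w)]_w$ is the spectral idempotent of $[u(w)]_w$ for the
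region $|\lambda| > s$. After increasing $C$ and $c$, the above spectral
radius is less than $1/2$, so $[f(w)]_w \in \mf a_w$. Multiply $[f]$ by a
cutoff function which is supported in this ball around $z$ and equals $1$ on
the ball of half the radius, and call the result $\epsilon_y$.

The derivatives of $\zeta$ and $\pi$ near $y$ are at most $C \eta^{-c}$.
Hence, for $|y' - y| \leq \eta^c / C$ with still larger constants,
$\zeta(y')$ lies in the smaller ball and
$\|\pi_{y'} [u(\zeta(y'))] - 1\| < 1/4$. This proves \eqref{eq:unit}.

Apply \eqref{eq:upper} to $\epsilon_y$ and note that $|1|_{y'} \geq 1/C$. We
find $\rho_0(y') \geq \eta^c / C$ for $|y' - y| \leq \eta^c / C$. Extend
$\rho_0$ by zero to $\mb I^d$ and put
$\rho(y) = \inf_{y'} (\rho_0(y') + |y - y'|)$. This is a 1-Lipschitz weight,
definable if $\mf a$ is, and
\begin{equation}\label{eq:rho}
\rho_0^c / C \leq \rho \leq \min(\rho_0, \delta) .
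\end{equation}

\emph{Step 3: the inclusion.} Let $U = \{\rho > 0\}$ and
$\ma D = C_c^\infty(U; M_k(\mb C))$. Take a Whitney partition $(\psi_\nu)$
for the weight $\rho^c / C$, with constants so large that
$\pi(\epsilon_{y_\nu}) = 1$ on the support of $\psi_\nu$. Comparing volumes,
we see that $\sum_\nu \rho(y_\nu)^{cd} < \infty$.

Let $f \in M_k(\ma S_\rho)$. By \eqref{eq:ext} $\psi_\nu f \in \pi(\ma T)$,
so $\psi_\nu f = \psi_\nu f \cdot \pi(\epsilon_{y_\nu}) \in B$. By
\eqref{eq:unit} and the continuity of \eqref{eq:ext}, its $m$-th seminorm in
$B$ is at most
\[C_m \rho(y_\nu)^{-c_m} \|\psi_\nu f\|_{C^{m'}} \leq
C'_m \rho(y_\nu)^{cd} p_{m''}(f) ,
\]
for suitable $m'$ and $m''$. So $f = \sum_\nu \psi_\nu f$ converges in $B$,
and $M_k(\ma S_\rho) \to B$ is continuous. The series also converges in
$M_k(\ma S_\rho)$, so $\ma D$ is dense there.

\emph{Step 4: the closure $B_1$ of $\ma D$ in $B$.} The preimage
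$N' \subset N(\mf a)$ of $B_1$ is a closed ideal of $\ma T$. Let $\tau$ be an
irreducible representation of some $T_z$ and let $a \in N(\mf a)$ with
$\tau(a) \neq 0$. Then $z \notin \partial S$. We can find $b \in \ma T$ with
$\tau(b) = 1$ and $\pi(ba) \in \ma D$. If $z \notin \overline S$, a scalar
cutoff function will do. If $z = \zeta(y)$ and $\tau \cong \pi_y$, then
$y \in U$ by \eqref{eq:upper}, and again we take a scalar cutoff function.
Otherwise $\tau$ belongs to another family on $S$, and \eqref{eq:ext}
provides a $b$ with $\pi(b) = 0$. Thus $\tau(N') \neq 0$.

This shows that $B / B_1 = N(\mf a) / N'$ is contained in
$\mr{Rad}(\ma T / N')$. By Lemma \ref{lem:rad}, $B_1 \to B$ is an
equivalence.

\emph{Step 5: from $B_1$ to $M_k(\ma S_\rho)$.} Both are ideals of
$\pi(\ma T)$, with continuous inclusions, and $\pi(\ma T)$ has an open group
of units. So fact 4 shows that they have the same $K$-theory.

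For $l \geq 1$ put $q_l(f) = \sup_{y \in U} \rho_0(y)^{-l} |f(y)|_y$. Let
$B_l$ be the closure of $\ma D$ in the Fr\'echet algebra
$\{ f \in B : q_l(f) < \infty \}$, whose seminorms are $q_l$ and those of
$B$. By \eqref{eq:upper} this agrees with Step 4 for $l = 1$. Since
$q_{l+1}(ff') \leq C q_l(f) q_l(f')$, Lemma \ref{lem:tools}.b shows that
$HP_*(B_{l+1}) \cong HP_*(B_l)$. The maps $B_{l+1} \to B_l$ have dense range,
so by fact 3 $HP_*(\bigcap_l B_l) \cong HP_*(B_1)$.

It remains to see that $\bigcap_l B_l = M_k(\ma S_\rho)$. The right hand side
embeds continuously in the left, by Step 3 and \eqref{eq:rho}. Conversely let
$f \in \bigcap_l B_l$. By \eqref{eq:rho} $\|f\| = O(\rho^l)$ for every $l$.
Since $f \in \pi(\ma T)$, every derivative of $f$ is $O(\delta^{-c})$, hence
$O(\rho^{-c})$, for some $c$. Taylor's formula on the ball of radius
$h \leq \rho(y)/2$ around $y$ gives
\[\|\partial^\alpha f(y)\| \leq C_\alpha \big( h^{-|\alpha|} \sup \|f\| +
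h \max_{|\beta| = |\alpha| + 1} \sup \|\partial^\beta f\| \big) .
\]
Taking for $h$ a high power of $\rho(y)$, we get
$\partial^\alpha f = O(\rho^l)$ on $U$ for all $\alpha$ and $l$. As $f$
vanishes outside $U$, it lies in $M_k(\ma S_\rho). \qquad \Box$
\\[2mm]

\noindent\emph{Proof of Theorem \ref{thm:main}.}
Let $\mf a$ be any family of ideals for $T$, and choose strata as in
\eqref{eq:strat}. We shrink $\mf a$ to zero in finitely many moves. Suppose
that it is already zero over $S_1 \cup \cdots \cup S_{j-1}$. Over $S_j$ we
intersect it with $\ker \pi_1$, then with $\ker \pi_2$, and so on, and
finally we replace it by zero there. This yields a finite chain of closed
ideals
\begin{equation}\label{eq:chain}
N(\mf a) = N(\mf a^0) \supset N(\mf a^1) \supset \cdots \supset
N(\mf a^q) = 0 .
\end{equation}
The last move over $S_j$ gives a nilpotent subquotient. Every other
subquotient is an algebra $B$ as in Proposition \ref{prop:key}. If $\mf a$ is
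definable, all the subquotients lie in $\Cf$ by Lemmas \ref{lem:weights} and
\ref{lem:rad}, so $N(\mf a) \in \Cf$ by Lemma \ref{lem:tools}. In particular
$\ma T \in \Cf$, and therefore $\ma T / N(\mf a) \in \Cf$. With Lemma
\ref{lem:univ} this proves the theorem for definable algebras.

Now let $A$ be locally definable. We consider two properties of an open set
$W \subset Q$, with $Z$ running over its compact subsets:
\begin{enumerate}
\item[(i)] $\varinjlim K_*(A_Z) \otimes \mb C \to \varinjlim HP_*(A_Z)$ is
bijective;
\item[(ii)] for each $Z$ there is a compact $Z'$ with
$Z \subset Z' \subset W$, such that $K_*(A_Z) \to K_*(A_{Z'})$ has finitely
generated image.
\end{enumerate}
For $W = Q$ they are the statement of the theorem.

Suppose first that $W$ is contained in one of the sets of Definition
\ref{def:definable}. We define $A'_Z$ using the action of $C^\infty(Q)$.
Take $h \in C^\infty(Q)$ equal to $1$ near $Z$, with compact support
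$Z' \subset W$. If $a \in A$ lifts $a' \in A'_Z$, then so does $ha$, and
$ha \in A_Z$ because $A_{Z'} \to A'$ is injective. Thus $A_Z \cong A'_Z$, and
likewise for $Z'$. In $A'$ the function $h$ acts as some
$h' \in C^\infty(Q')$. Choose an open semialgebraic $V \subset Q'$ with
$\{h' = 1\} \subset V \subset \{h' \neq 0\}$, and let $I$ be the closure of
$C_c^\infty(V) A'$. Then
\[A'_Z \subset I \subset A'_{Z'} .
\]
The irreducible representations of $A'/I$ are those of $A'$ over
$Q' \setminus V$. So $A'/I$ is definable and $I \in \Cf$. This gives (i) and
(ii) for $W$.

Suppose next that (i) and (ii) hold for $W_1$, $W_2$ and $W_1 \cap W_2$. For
compact $Z_i \subset W_i$, \eqref{eq:MV} gives an exact sequence
\[\cdots \to K_*(A_{Z_1}) \oplus K_*(A_{Z_2}) \to K_*(A_{Z_1} + A_{Z_2}) \to
K_{*+1}(A_{Z_1 \cap Z_2}) \to \cdots ,
\]
and a compatible one for $HP_*$. By partitions of unity, the algebras
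$A_{Z_1} + A_{Z_2}$ and the $A_Z$ with $Z \subset W_1 \cup W_2$ are cofinal
in each other, with continuous inclusions. So the five lemma gives (i) for
$W_1 \cup W_2$. For (ii), first enlarge the $Z_i$ so that the right hand term
has finitely generated image. Then enlarge them again, so that the new left
hand term has finitely generated image. By exactness, the image of the
middle term under the composite is finitely generated.

Induction over a finite cover of $Q$ completes the proof. $\qquad \Box$
\\[2mm]

We turn to applications. The first contains \cite[Theorem 6]{Sol1} for
compact $X$. It also gives a form of that theorem which holds for every
noncompact $X$.

\begin{cor}\label{cor:groups}
Let a compact Lie group $G$ act smoothly on a second countable manifold with
corners $X$. Let $\ma A$ be a smooth, locally trivial, $G$-equivariant bundle
of finite dimensional unital algebras on $X$, and let
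$A = \Gamma(X,\ma A)^G$ be the algebra of invariant smooth sections.\\
\textup{a)} If $X$ is compact, then $A \in \Cf$.\\
\textup{b)} In general, for an exhaustion of $X$ by compact $G$-stable
submanifolds with corners $X_j$, the Chern character induces an isomorphism
\[HP_*(A) \cong \varprojlim \big( K_*(\Gamma(X_j,\ma A)^G) \otimes \mb C \big) .
\]
\end{cor}
\emph{Proof.}
a) A smooth invariant map $X \to Q$ that separates the orbits makes $A$ an
algebra over a cube $Q$. By the slice theorem every orbit has a closed
neighbourhood $G \times_H D$. Here $D$ is the intersection of a ball and some
half-spaces in an orthogonal representation $V$ of the stabilizer $H$. Radial
parallel transport, for an $H$-invariant connection that respects the
product, identifies $\ma A|_D$ with $D \times E$ for an $H$-algebra $E$. So
restriction is a surjection $A \to A' = C^\infty(D;E)^H$.

Let $\sigma : V \to \mb R^{n'}$ be given by generators of the ring of
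invariant polynomials. By Schwarz's theorem \cite{Sch} every smooth invariant
function is a smooth function of $\sigma$, and $A'$ is spanned over these
functions by finitely many polynomial maps $a_i : V \to E$ \cite{Poe}. It
remains to check that $A'$ is definable.

An irreducible representation $\tau$ of a fibre of $A'$ lies over $\sigma(v)$
for some $v \in D$. Suppose that $a(v) = 0$. The lower coefficients of the
characteristic polynomial of left multiplication by $a$ on $E$ are invariant
functions that vanish at $v$. By the Cayley--Hamilton theorem $\tau(a)$ is
nilpotent. These $a$ form an ideal, so $\tau$ annihilates them. Hence the
representations over $\sigma(v)$ are precisely the irreducible
representations of the subalgebra of $E$ spanned by the $a_i(v)$. Thus
$\mr{Irr}_k(A')$ is semialgebraic.

b) The algebra $A$ is the limit of the $\Gamma(X_j,\ma A)^G$, along
surjections. By a) their periodic cyclic homology has finite dimension, so
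the $\varprojlim^1$-term in fact 3 vanishes. $\qquad \Box$

\begin{cor}\label{cor:analytic}
Fix an o-minimal structure and a closed definable set $Z \subset Q$. Let
$A = C^\infty(Q)^r / M$, where $M$ is the closed submodule generated by
finitely many definable smooth vectors and by the vectors that are flat on
$Z$. Suppose that $A$ is an algebra over $Q$ with definable smooth structure
constants. Then $A \in \Cf$. In particular this holds if $Z$ is subanalytic
and the other data are real analytic near $Q$.
\end{cor}
\emph{Proof.}
The fibre $A_x$ is zero for $x \notin Z$. For $x \in Z$ it is the quotient of
$\mb C^r$ by the values of the given vectors. So $A$ is definable.
$\qquad \Box$
\\[2mm]

For commutative algebras we can do without definability. Let
$Z \subset \mb R^n$ be compact. Denote by $C^\infty(Z)$ the algebra of
restrictions of smooth functions, by $\ma E(Z)$ the quotient of
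$C^\infty(\mb R^n)$ by the functions flat on $Z$, and by $H_W^*(Z)$ the
cohomology of the complex of differential forms modulo forms flat on $Z$.
Restriction from neighbourhoods of $Z$ gives a graded map
\begin{equation}\label{eq:W}
\check H^*(Z;\mb C) \to H_W^*(Z) .
\end{equation}
Meyer \cite{Mey} proved that $HP_*(\ma E(Z))$ is naturally isomorphic to
$H_W^*(Z)$, graded modulo 2. By Lemma \ref{lem:rad} the map
$\ma E(Z) \to C^\infty(Z)$ is an equivalence, and by fact 4 these algebras
have $K$-theory $K^*(Z)$. That group is the direct limit of the $K$-groups of
compact manifold neighbourhoods of $Z$. By naturality and the classical
theorem, \eqref{eq:ch} for $\ma E(Z)$ and for $C^\infty(Z)$ is therefore
identified with \eqref{eq:W}. So Corollary \ref{cor:analytic} extends the De
Rham theorem of \cite{BP} beyond subanalytic sets:

\begin{cor}
If a compact set $Z$ is definable in any o-minimal structure, then
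\eqref{eq:W} is an isomorphism.
\end{cor}

The next result is a smooth counterpart of the theorem of Feigin and Tsygan
\cite{FT} on finitely generated commutative algebras.

\begin{thm}\label{thm:comm}
Let $A$ be any commutative algebra of smooth finite type, and let
$\Sigma = \mr{Irr}_1(A) \subset Q \times \mb C^r$ be its spectrum. The
Gelfand transform $A \to C^\infty(\Sigma)$ is an equivalence. Hence
$HP_*(A) \cong H_W^*(\Sigma)$, and $A \in \ma C$ if and only if \eqref{eq:W}
is bijective for $Z = \Sigma$.
\end{thm}
\emph{Proof.}
Let $T$ be commutative and let $\Sigma_T$ be the compact set
$\mr{Irr}_1(\ma T)$. For a family of ideals $\mf a$, let
$F(\mf a) \subset \Sigma_T$ consist of the characters that annihilate
$\mf a$, and let $N'(\mf a) \subset C^\infty(\Sigma_T)$ be the ideal of
functions that vanish on $F(\mf a)$. We claim that the Gelfand transform
$N(\mf a) \to N'(\mf a)$ is an equivalence.

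The nilpotent steps in \eqref{eq:chain} do not change $F(\mf a)$. Each other
step adds a graph $S' = \{ (\zeta(y), \pi_y) : y \in (0,1)^d \}$ to it. By
the five lemma it suffices to compare, in the situation of Proposition
\ref{prop:key}, the algebra $B$ with $B' = N'(\mf a)|_{S'} \supset B$. That
proposition also applies to $B'$. Namely, use the polynomial ring itself on a
cube around $\Sigma_T$, the stratum $S'$, and the ideals that are $0$ on
$F(\mf a) \supset \partial S'$ and $\mb C$ elsewhere. Step 1 then produces
the function
\[\rho'_0(y) = \min \big( 1, \dist( (\zeta(y),\pi_y), F(\mf a) ) \big) .
\]
If $\rho_0$ and $\rho'_0$ each dominate a power of the other, then $B$ and
$B'$ receive an equivalence from the same $\ma S_\rho$, and the claim
follows.

Applying \eqref{eq:upper} for $B'$ to the Gelfand transform of $\epsilon_y$
gives $\rho'_0 \geq \rho_0^c / C$. Conversely, let $\eta = \rho'_0(y) > 0$
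and $z = \zeta(y)$. For each $i$ take a circle around $\pi_y(t_i)$, of radius
at most $\eta / (4r)$ and at distance at least $\eta / C$ from the
eigenvalues of $L_{e_i}(z)$. As in Step 2, these circles define spectral
idempotents of the $t_i$ for $|w - z| \leq \eta^c / C \leq \eta/2$, with
$C^1$-norm at most $C \eta^{-c}$. Their product takes the value $1$ at
$\pi_y$. It takes the value $0$ at every $(w,\tau) \in F(\mf a)$ over this
ball, because $|\tau(t_i) - \pi_y(t_i)| \geq \eta / (2r)$ for some $i$. Being
idempotent, the product lies in $\mf a_w$. We multiply it by a cutoff
function and apply \eqref{eq:upper}, to find $\rho_0(y) \geq \eta^c / C$.
This proves the claim.

By the five lemma $\ma T / N(\mf a) \to C^\infty(F(\mf a))$ is an
equivalence. For $T$ and $\mf a$ as in Lemma \ref{lem:univ},
\[F(\mf a) = \{ (x,\theta,\tau) : (x,\tau) \in \Sigma ,\ \theta \in Q_2 ,\
\tau_i \tau_j = {\ts \sum_l} \theta_{ij}^l \tau_l \} .
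\]
The substitution in \eqref{eq:phi} deforms this set smoothly onto the copy
$\{\theta = \gamma(x)\}$ of $\Sigma$. So both $A \to C^\infty(F(\mf a))$ and
$C^\infty(\Sigma) \to C^\infty(F(\mf a))$ are equivalences, and the first
factors through the second by the Gelfand transform. $\qquad \Box$
\\[2mm]

Finally we show that Theorem \ref{thm:main} does not extend to all algebras
of smooth finite type. It is known that De Rham theorems can fail on a set as
simple as a convergent sequence \cite{Tar}. There the $K$-theory is
infinitely generated, as for the infinite products in the appendix of
\cite{Sol1}. One might still hope for a positive result with projective
modules and finitely generated $K$-theory, or at least for the injectivity
that holds in the class $\ma C'$ of that appendix. Neither is true.

For a closed manifold $M$ and a real function $f \in C^\infty(M)$, put
\[A_f = C^\infty(M)[\xi] / (\xi^2 - f \xi) .
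\]
This commutative algebra is a free $C^\infty(M)$-module of rank two. Its
spectrum consists of two copies of $M$, glued along $f^{-1}(0)$.

\begin{thm}\label{thm:counter}
\textup{a)} There is a function $f$ on the circle, with exactly one zero,
such that $K_*(A_f) \cong \mb Z^3$ while $HP_1(A_f)$ has infinite
dimension.\\
\textup{b)} There is a function $f$ on a closed 4-manifold such that
$K_*(A_f)$ is finitely generated and the Chern character vanishes on a direct
summand $\mb Z^2$ of $K_1(A_f)$.
\end{thm}
\emph{Proof.}
In both cases $U = \{f \neq 0\}$ will be dense in $M$. Then $\xi \mapsto f$
identifies the ideal $J = \xi C^\infty(M)$ with $f C^\infty(M)$, carrying the
seminorms $\|a\|_m = \|a/f\|_{C^m}$. The extension
$J \to A_f \to C^\infty(M)$ is split by a homomorphism, and by fact 4
$K_*(J) \cong K_*(C_0(U))$. So we only have to study $J$. We regard the
circle as $\mb{RP}^1 = \mb R \cup \{\infty\}$, with coordinate $s$ on
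$\mb R$, and write $\langle s \rangle = \sqrt{1+s^2}$. Schwartz functions of
$s$ extend smoothly by zero to $\infty$.

a) Take $f(s) = e^{-\langle s \rangle} (\sin^2 \pi s + e^{-s^4})$. Then
$U = \mb R$ and $K_*(J) \cong \mb Z$. For an odd cycle in $\widehat\Omega J$,
apply $a_0 \, da_1 \mapsto a_0 a'_1 \, ds$ to its component of degree one.
This gives a 1-form on $\mb R$. For a boundary that form is $dg$ with
$g \in J$, so its integral over $[n,n+1]$ is
\begin{equation}\label{eq:small}
g(n+1) - g(n) = O(e^{-n^4}) \qquad (n \to +\infty) .
\end{equation}
Let $E$ be the algebra of smooth functions supported in $[1/4,3/4]$. The
Chern character of an invertible element of $1 + E$ with winding number one
provides, after scaling, an odd cycle $z$ whose 1-form has integral $1$.
Translation by $j \in \mb N$ is a homomorphism $\iota_j : E \to J$ with
$\|\iota_j a\|_m \leq C_m e^{2j} \|a\|_{C^m}$. So the component of degree $n$
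of $\iota_j z$ is $O(e^{2(n+1)j})$ in every seminorm, and for each
$\beta > 0$
\[z^\beta = {\ts \sum_{j \geq 0}} e^{-\beta j^2} \iota_j z
\]
converges to a cycle in $\widehat\Omega J$. Its 1-form has integral
$e^{-\beta n^2}$ over $[n,n+1]$. By \eqref{eq:small}, no nontrivial linear
combination of the $z^\beta$ is a boundary.

b) Let $\phi$ be the automorphism of the torus $\mb T^2$ with matrix
$\left( \begin{smallmatrix} 2 & 1 \\ 1 & 1 \end{smallmatrix} \right)$, and
let $Y$ be its mapping torus, with points $[v,t+1] = [\phi v, t]$. On
$M = Y \times \mb{RP}^1$ we take
\[f([v,t],s) = e^{-\sqrt{\langle s \rangle}} \sin^2 \pi (t - s) .
\]
The map $(v,u,s) \mapsto ([v,s+u],s)$ identifies
$\mb T^2 \times (0,1) \times \mb R$ with $U$. Hence
$K_0(J) \cong K_1(J) \cong \mb Z^2$. The translation $(y,s) \mapsto (y,s+1)$
of $Y \times \mb R$ preserves $U$, and it acts on functions on $U$ by
\[(\sigma a)(v,u,s) = a(\phi v, u, s-1) .
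\]
For $i = 1,2$ let $E_i$ be the algebra of smooth functions supported in
$\mb T^2 \times [1/4,3/4] \times [0,i]$. The algebra $E_1$ is a double
suspension of $C^\infty(\mb T^2)$. So $K_*(E_1) \to K_*(J)$ is bijective, and
$HP_1(E_1) \cong H^1(\mb T^2;\mb C)$. On this space $\phi^*$ has the
eigenvalues $(3 \pm \sqrt 5)/2$.

Let $z \in \widehat\Omega E_1$ be a cycle that represents an eigenvector,
with eigenvalue $\lambda$. The homomorphisms $\sigma, \phi^* : E_1 \to E_2$
are diffeotopic, so $\sigma z - \lambda z = \partial w$ for some
$w \in \widehat\Omega E_2$. Therefore, in $\widehat\Omega J$,
\begin{equation}\label{eq:tele}
\partial (\lambda^{-j-1} \sigma^j w) =
\lambda^{-j-1} \sigma^{j+1} z - \lambda^{-j} \sigma^j z \qquad (j \in \mb Z) .
\end{equation}
The translation is the identity on the factor $Y$, so
\[\|\sigma^j a\|_m \leq C_m e^{2 \sqrt{|j|}} \|a\|_{C^m} \qquad (a \in E_2) .
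\]
Thus in every degree and every seminorm, $\sigma^j z$ and $\sigma^j w$ grow
subexponentially in $|j|$. If $\lambda > 1$ we sum \eqref{eq:tele} over
$j \geq 0$, and if $\lambda < 1$ we sum it over $j < 0$. In both cases the
series converges and shows that $z$ is a boundary in $\widehat\Omega J$.

So $HP_1(E_1) \to HP_1(J)$ is zero. By naturality $ch$ vanishes on
$K_1(J) \cong \mb Z^2. \quad \Box$
\\[2mm]

The spectrum in a) is a figure eight. The same spectrum and the same
$C^*$-completion arise from the analytic function $f = 1/(1+s^2)$, for which
$A_f \in \Cf$ by Theorem \ref{thm:main}. Hence neither of these invariants
decides whether \eqref{eq:ch} is bijective.

The embedded sets $\mr{Irr}_k(A)$ do decide it. Two algebras with the same
sets $\mr{Irr}_k$ lead to the same $\ma T / N(\mf a)$ in Lemma
\ref{lem:univ}, if we use one cube $Q_2$ and the noncommutative $T$ for both.
Moreover \eqref{eq:chain} and Proposition \ref{prop:key} assemble every
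algebra of smooth finite type, definable or not, from finitely many algebras
$\ma S_\rho$. We have not turned this into an explicit necessary and
sufficient condition, like that of Theorem \ref{thm:comm}, for noncommutative
algebras.

\end{document}
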